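\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs,dsfont}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\F}{\mathscr F}
\newcommand{\one}{\mathds 1}
\newcommand{\ee}{\varepsilon}
\newcommand{\tW}{\widetilde W}
\newcommand{\FK}{\textup{\textbf{A1*}}}
\newcommand{\BC}{\textup{\textbf{A3}}}
\newcommand{\MC}{\textup{\textbf{A5}}}
\DeclareMathOperator{\diam}{diam}
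\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[A short proof of the Seneta-Heyde scaling]
{A short proof of the Seneta-Heyde scaling for matrix branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J80; Secondary 60B15, 60G42, 60J05}
\keywords{Branching random walks; Derivative martingale; Products of random matrices; Seneta-Heyde scaling}

\begin{abstract}
Grama, Mentemeier and Xiao proved that, for a branching random walk on positive matrices in the boundary case, $\sqrt n\,W_n$ converges in probability to a multiple of $D_\infty$, where $W_n$ is the additive martingale and $D_\infty$ is the limit of the derivative martingale. We give a short proof of this theorem. An elementary inequality between Laplace transforms shows that the convergence of the truncated derivative martingale forces every sum it dominates to concentrate. No spinal decomposition, renewal theory, duality or local limit theorem is used, and three of the five original hypotheses are not needed. We also prove that $D_\infty$ is positive on survival under the usual moment condition.
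\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a matrix branching random walk, each particle of a Galton-Watson tree carries a product of random positive matrices, one factor for each step of its ancestral line. Letting this product act on a fixed vector gives the particle a direction and, through the logarithm of the norm, a height. The heights form a branching random walk on the line whose steps depend on the directions.

In the boundary case, the additive martingale $W_n$ of this process tends to zero. The main theorem of Grama, Mentemeier and Xiao \cite[Theorem 3.4]{GMX25} gives the rate: $\sqrt n\,W_n$ converges in probability to $(2/\pi\sigma_\alpha^2)^{1/2}D_\infty$, where $D_\infty$ is the limit of the derivative martingale. The purpose of this paper is to prove that theorem by a much shorter route.

As usual, we remove the particles that cross a barrier. This replaces $W_n$ by a sum $\tW_n$, and the derivative martingale by a nonnegative martingale $M_n$. Given an early generation $k$, the conditional mean of $\sqrt n\,\tW_n$ is close to a multiple of $M_k$. The difficult step in earlier proofs is to show that $\sqrt n\,\tW_n$ is close to this conditional mean. Our observation is that this step needs almost no computation. Since $M_n$ converges, it is close to its own conditional mean $M_k$. A sum of small independent nonnegative terms that is concentrated passes this property on to every sum with smaller terms (Lemma \ref{lem:comparison}). And up to an error of small expectation, $\sqrt n\,\tW_n$ is dominated term by term by a multiple of $M_n$ (Lemma \ref{lem:remainder}).

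It remains to estimate the probability that a single Markov random walk stays above the barrier until time $n$. We do this with a Taylor expansion, optional stopping and Karamata's Tauberian theorem. Apart from textbook facts, the only result we quote is the existence of the eigenfunction that appears in the definition of $W_n$.

\medskip
\textit{Related works and history of the problem.}
On the real line, the Seneta-Heyde scaling in the boundary case is due to A\"id\'ekon and Shi \cite{AS14}, who used a spinal decomposition and second moments. Boutaud and Maillard \cite{BM19} simplified the proof. They bound a truncated first moment along the spine, using the walk conditioned to stay positive and its potential kernel. The proof in \cite{GMX25} carries their method over to matrices, which requires a conditioned local limit theorem \cite{GX23} and an approximate duality theory. We keep from \cite{BM19} the barrier, the conditioning on an early generation and the use of conditional Laplace transforms. Our Section \ref{sec:SH} replaces their truncated first moment estimate. For Gaussian multiplicative chaos, Lacoin \cite{Lac22} has a short proof which also ties the two truncated martingales together by a conditional expectation; it rests on second moment bounds.

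The \emph{derivative martingale} and its truncation by a harmonic function were studied by Biggins and Kyprianou \cite{BK04}, and the moment condition for a nontrivial limit is that of A\"id\'ekon \cite{Aid13}. The matrix version was introduced in \cite{KM15}. Arguments based on products of Laplace transforms over a generation go back at least to \cite{Nev88,BK97}.

The \emph{exit time} asymptotics for products of random matrices are known from \cite{GLP17,Pha18}, where they are obtained by coupling with Brownian motion. We reprove what we need, combining Gordin's martingale approximation \cite{Gor69} with Novikov's method of exponential martingales and Tauberian theorems \cite{Nov81,Nov96}. The spectral facts in Section \ref{sec:transfer} are standard \cite{FK60,BDGM14,BM16}. They are proved here because those references treat probability measures, whereas our intensity measure may be infinite.

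\section{Notation and conditions}

\subsection{Basic notation}
Let $d\ge1$. We give $\R^d$ the norm $\|x\|=\sum_i|x_i|$ and write $e_1,\dots,e_d$ for its canonical basis. Let $\Sp=\{x\in\R_+^d:\|x\|=1\}$. For a $d\times d$ matrix $g$ with positive entries and $x\in\Sp$, put $\|g\|=\max_j\|ge_j\|$ and $g\cdot x=gx/\|gx\|$. The letter $C$ stands for a finite constant whose value may change from line to line. We shall often use the nonnegative convex function
\[
\psi(t)=e^{-t}-1+t,\qquad t\in\R .
\]

\subsection{Branching random walk, probability measures and filtrations}
Let $\mathscr N=\sum_{i=1}^N\delta_{g_i}$ be a point process of positive matrices, with $N=\infty$ allowed, and let $\mu=\E\mathscr N$ be its intensity measure. Starting from one ancestor, every particle $u$ has children $ui$, marked with matrices $g_{ui}$, according to an independent copy of $\mathscr N$. This defines a tree $\T$. We write $|u|$ for the generation of $u$, $u|k$ for its ancestor in generation $k$, and $v\ge u$ if $v$ is $u$ or a descendant of $u$. Under $\PP_x$, where $x\in\Sp$, we set for $|u|=n$
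\[
G_u=g_{u|n}\cdots g_{u|1},\qquad X_u=G_u\cdot x,\qquad S_u=-\log\|G_ux\| .
\]
The first $n$ generations and their marks generate the $\sigma$-field $\F_n$. Let $\mathscr S$ be the event that no generation is empty, and $\mathbf P_x=\PP_x(\,\cdot\,|\mathscr S)$.

\subsection{Assumptions}
Let $I=\{s\ge0:\int\|g\|^s\mu(dg)<\infty\}$. For $s\in I$, let $\mathfrak m(s)$ be the spectral radius of the operator
\[
P_s\varphi(x)=\int\|gx\|^s\varphi(g\cdot x)\,\mu(dg)
\]
on the continuous functions on $\Sp$. Our conditions carry the labels they have in \cite{GMX25}.

\medskip\noindent
\FK. \emph{There is $\varkappa>1$ such that $0<\max_{i,j}g^{i,j}\le\varkappa\min_{i,j}g^{i,j}$ for $\mu$-almost every $g$.}

\medskip\noindent
\BC. \emph{We have $\E N>1$, and $\mathfrak m(\alpha)=1$, $\mathfrak m'(\alpha)=0$ for some $\alpha>0$ in the interior of $I$.}

\medskip
Under these conditions there is a continuous function $r>0$ on $\Sp$, unique up to a scalar, with $P_\alpha r=r$. Indeed, the existence and uniqueness of a positive continuous eigenfunction for the spectral radius is known when $\mu$ is a probability measure supported on positive matrices and $\alpha\in I$ \cite[Proposition 2.1]{BM16}. Our case reduces to this one, because $P_\alpha$ is unchanged when $\mu$ is replaced by the image of the finite measure $\|g\|^\alpha\mu(dg)$ under $g\mapsto g/\|g\|$. The \emph{additive martingale} is
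\[
W_n=\sum_{|u|=n}e^{-\alpha S_u}r(X_u).
\]
The last condition is needed only for the positivity of $D_\infty$.

\medskip\noindent
\MC. \emph{With $Z_1=\sum_{|u|=1}S_u^+e^{-\alpha S_u}$, the expectations $\E_x[W_1(\log^+W_1)^2]$ and $\E_x[Z_1\log^+Z_1]$ are finite for every $x\in\Sp$.}

\subsection{Martingales and change of measure}
Put $q(x,G)=\|Gx\|^\alpha r(G\cdot x)/r(x)$. Since $P_\alpha r=r$, there is a probability measure $\Q_x$ on sequences of matrices under which $(g_1,\dots,g_n)$ has law $q(x,g_n\cdots g_1)\,\mu^{\otimes n}$ for every $n$. Under $\Q_x$, the pair
\[
X_n=(g_n\cdots g_1)\cdot x,\qquad S_n=-\log\|g_n\cdots g_1x\|
\]
is a Markov random walk. We denote the transition operator of $(X_n)$ by $Q$. By Lemma \ref{lem:poisson} below, the limits
\begin{equation}\label{eq:ell-sigma}
\ell(x)=\lim_{n\to\infty}\E_{\Q_x}S_n,\qquad
\sigma^2=\lim_{n\to\infty}\frac1n\E_{\Q_x}S_n^2
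\end{equation}
exist, $\ell$ is continuous, and $\sigma^2\in(0,\infty)$ does not depend on $x$. In \cite{GMX25}, the objects $r,\ell,\sigma$ are written $r_\alpha,\ell_\alpha,\sigma_\alpha$. The \emph{derivative martingale} is
\[
D_n=\sum_{|u|=n}\big(S_u+\ell(X_u)\big)e^{-\alpha S_u}r(X_u).
\]

\section{Main results}

\subsection{Derivative martingale}

\begin{theorem}\label{thm:D}
Assume \FK{} and \BC{}, and let $x\in\Sp$. Then $D_n$ converges $\PP_x$-a.s.\ to a finite limit $D_\infty\ge0$. If \MC{} also holds, then $D_\infty>0$, $\mathbf P_x$-a.s.
\end{theorem}

\subsection{Seneta-Heyde scaling}

\begin{theorem}\label{thm:SH}
Assume \FK{} and \BC{}, and let $x\in\Sp$. Then
\[
\lim_{n\to\infty}\sqrt n\,W_n=c_*D_\infty,\qquad\text{where } c_*=\Big(\frac{2}{\pi\sigma^2}\Big)^{1/2},
\]
in probability under $\PP_x$, and hence under $\mathbf P_x$.
\end{theorem}

These statements contain Theorems 3.3 and 3.4 of \cite{GMX25}. Both of those assume in addition a non-arithmeticity condition \textbf{A2} and a condition \textbf{A4} on the size of the steps, and Theorem 3.4 also assumes \MC{}. Theorem \ref{thm:D} is proved in Section \ref{sec:mart} and Theorem \ref{thm:SH} in Section \ref{sec:SH}. The proof of Theorem \ref{thm:SH} does not depend on Section \ref{sec:pos}. Conditions \FK{} and \BC{} are in force from now on.

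\section{Auxiliary statements}

\subsection{Transfer operators}\label{sec:transfer}

We start with the contraction estimate of Furstenberg and Kesten. Let $\rho=1-\varkappa^{-2}$.

\begin{lemma}\label{lem:FK}
Let $G$ be a product of $n\ge0$ matrices satisfying the bound in \FK{}. For $x,x'\in\Sp$, we have $\varkappa^{-1}\|G\|\le\|Gx\|\le\|G\|$ and
\[
\big|\log\|Gx\|-\log\|Gx'\|\big|\le\varkappa\|x-x'\|,\qquad
\|G\cdot x-G\cdot x'\|\le2\varkappa\rho^n\|x-x'\|.
\]
\end{lemma}

\begin{proof}
The columns of the rightmost factor are entrywise comparable, so $\|Ge_j\|\le\varkappa\|Ge_l\|$ for all $j,l$. As $\|Gx\|=\sum_jx_j\|Ge_j\|$, the first two claims follow. Next, $G\cdot x=\sum_jp_j(x)\,G\cdot e_j$ with the probability vector $p_j(x)=x_j\|Ge_j\|/\|Gx\|$. Therefore
\[
\|G\cdot x-G\cdot x'\|\le\tfrac12\|p(x)-p(x')\|\diam(G\cdot\Sp),
\qquad \tfrac12\|p(x)-p(x')\|\le\varkappa\|x-x'\|.
\]
If $g$ satisfies the bound in \FK{} and $x,x'\in g\cdot\Sp$, then all coordinates of $p(x)$ and $p(x')$ are at least $1/(\varkappa^2d)$, so $\frac12\|p(x)-p(x')\|\le\rho$. Thus $\diam(Gg\cdot\Sp)\le\rho\diam(G\cdot\Sp)$, and by induction $\diam(G\cdot\Sp)\le2\rho^n$.
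\end{proof}

\begin{lemma}\label{lem:poisson}
The limits \eqref{eq:ell-sigma} exist, $\ell$ is continuous, and $\sigma^2\in(0,\infty)$ does not depend on $x$. There are a continuous function $h$ on $\Sp$ and $\theta_0>0$ such that, for all $x\in\Sp$, the variable $\Delta=S_1+\ell(X_1)-\ell(x)$ satisfies
\begin{equation}\label{eq:moments}
\E_{\Q_x}\Delta=0,\qquad
\E_{\Q_x}\big[\Delta^2+h(X_1)\big]=\sigma^2+h(x),\qquad
\E_{\Q_x}e^{\theta_0|\Delta|}\le C.
\end{equation}
\end{lemma}

\begin{proof}
\emph{The Poisson equation.} Let $x,x'\in\Sp$ and $t=\|x-x'\|\le2$. Applying Lemma \ref{lem:FK} in the identity $r=P_\alpha^nr$ and letting $n\to\infty$ gives $r(x)\le e^{\alpha\varkappa t}r(x')$. Hence $\log q(\cdot,G)$ is Lipschitz, with a constant $L$ that is the same for all products $G$. The laws of $(g_1,\dots,g_n)$ under $\Q_x$ and $\Q_{x'}$ thus have a common part of mass at least $e^{-Lt}$. For Lipschitz $\varphi$ it follows that
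\[
|Q^n\varphi(x)-Q^n\varphi(x')|\le(1-e^{-Lt})\osc\varphi+2\varkappa\rho^nt\Lip\varphi .
\]
Let $[\varphi]$ be the Lipschitz constant of $\varphi$ for the distance $\min\{1,2L\|x-x'\|\}$. The last bound gives $[Q^n\varphi]\le(\gamma+C\rho^n)[\varphi]$ with $\gamma=\max\{\frac12,1-e^{-2L}\}<1$. So $[Q^n\varphi]$ decays geometrically. Consequently $Q^n\varphi$ converges geometrically to a constant $\bar\varphi$, and
\[
\varphi^\sharp=\sum_{n\ge0}(Q^n\varphi-\bar\varphi)
\quad\text{is Lipschitz and solves}\quad
\varphi^\sharp-Q\varphi^\sharp=\varphi-\bar\varphi .
\]

\emph{The mean.} Choose $\theta_0>0$ with $\alpha\pm\theta_0\in I$. By Lemma \ref{lem:FK}, $\E_{\Q_x}e^{\theta_0|S_1|}\le C$ and $\varphi_1(x)=\E_{\Q_x}S_1$ is Lipschitz. We have $\E_{\Q_x}S_n=n\bar\varphi_1+\varphi_1^\sharp(x)+o(1)$. For $|\theta|\le\theta_0$, Jensen's inequality gives
\[
P_{\alpha+\theta}^nr(x)=r(x)\E_{\Q_x}e^{-\theta S_n}\ge r(x)e^{-\theta\E_{\Q_x}S_n},
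\]
whence $\log\mathfrak m(\alpha+\theta)\ge-\theta\bar\varphi_1$. By \BC{}, this forces $\bar\varphi_1=0$. Thus $\ell=\varphi_1^\sharp$, and the first and third parts of \eqref{eq:moments} follow.

\emph{The variance.} The function $\varphi_2(x)=\E_{\Q_x}\Delta^2$ is also Lipschitz. Put $h=\varphi_2^\sharp$. Since $S_n+\ell(X_n)$ is a martingale,
\[
\E_{\Q_x}\big(S_n+\ell(X_n)-\ell(x)\big)^2=n\bar\varphi_2+h(x)-Q^nh(x).
\]
So $\sigma^2=\bar\varphi_2$, which gives the second part of \eqref{eq:moments}. Suppose $\sigma=0$, and let $x$ minimize $h$. The right side above is then at most $0$, so $|S_n|\le2\sup|\ell|$, $\Q_x$-a.s. This makes $(\E N)^n=r(x)\E_{\Q_x}[e^{\alpha S_n}/r(X_n)]$ bounded in $n$, contrary to \BC{}.
\end{proof}

\subsection{Harmonic function and exit time}

For $y\in\R$, we write $\Q_{x,y}$ for $\Q_x$ when it is used with the martingale
\[
Y_n=y+S_n+\ell(X_n)-\ell(x).
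\]
The pair $(X_n,Y_n)$ is a Markov chain, whose transition operator we also call $Q$. Let $\tau=\inf\{n\ge0:Y_n<0\}$. In this subsection, the constants $C$ and those implied by $O(\cdot)$ are uniform in $x$, $y$ and $\theta$. All our estimates come from the following substitute for It\^o's formula.

\begin{lemma}\label{lem:ito}
Let $0<\theta\le\theta_0/2$. Let $F\in C^2(\R)$ be such that $F''>0$ and $\log F''$ is $\theta$-Lipschitz, and put $\widehat F(x,y)=F(y)+\frac12h(x)F''(y)$. Then
\[
Q\widehat F(x,y)-\widehat F(x,y)=\Big(\frac{\sigma^2}{2}+O(\theta)\Big)F''(y).
\]
\end{lemma}

\begin{proof}
We have $|F''(y+t)-F''(y)|\le\theta|t|e^{\theta|t|}F''(y)$. By Taylor's formula,
\[
\widehat F(X_1,y+\Delta)=F(y)+F'(y)\Delta+\tfrac12F''(y)\big(\Delta^2+h(X_1)\big)
+O\big(\theta(1+|\Delta|)^3e^{\theta|\Delta|}\big)F''(y).
\]
Take expectations and use \eqref{eq:moments}.
\end{proof}

\begin{proposition}\label{prop:exit}
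Let $x\in\Sp$ and $y\ge0$. Then $\tau<\infty$, $\Q_{x,y}$-a.s., and $V(x,y)=y-\E_{\Q_{x,y}}Y_\tau$ satisfies
\begin{gather}
y<V(x,y)\le y+C,\qquad V(x,y)=\E_{\Q_{x,y}}\big[V(X_1,Y_1);\tau>1\big],\label{eq:V}\\
\sup_{n\ge1}\sqrt n\,\Q_{x,y}(\tau>n)\le C\big(1+V(x,y)\big),\qquad
\lim_{n\to\infty}\sqrt n\,\Q_{x,y}(\tau>n)=c_*V(x,y).\label{eq:tail}
\end{gather}
Moreover, for every $j\ge0$,
\begin{equation}\label{eq:green}
\E_{\Q_{x,y}}\sum_{k<\tau}\one_{[j,j+1)}(Y_k)\le C(1+y).
\end{equation}
\end{proposition}

\begin{proof}
Write $\Q=\Q_{x,y}$. Fix $\theta_1\le\theta_0/2$ so small that the factor $\sigma^2/2+O(\theta)$ in Lemma \ref{lem:ito} is at least $\sigma^2/4$ when $\theta=\theta_1$. For $F$ as in that lemma with $\theta=\theta_1$, optional stopping gives
\begin{equation}\label{eq:dynkin}
\frac{\sigma^2}{4}\,\E_\Q\sum_{k<\tau\wedge n}F''(Y_k)\le\E_\Q\widehat F(X_{\tau\wedge n},Y_{\tau\wedge n})-\widehat F(x,y).
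\end{equation}

\emph{Step 1: the overshoot.} Put
\[
a_n=\E_\Q\big[e^{-2\theta_1Y_\tau};\tau\le n\big],\qquad
b_n=\E_\Q\sum_{k<\tau\wedge n}e^{-\theta_1Y_k}\le n .
\]
By \eqref{eq:moments}, $a_n\le\sum_{k<n}\E_\Q[e^{-2\theta_1Y_{k+1}};\tau>k]\le Cb_n$. By \eqref{eq:dynkin} with $F(t)=e^{-\theta_1t}$ and the Cauchy-Schwarz inequality, $b_n\le C(1+\sqrt{a_n})$. Hence $a_n\le C$, that is,
\begin{equation}\label{eq:overshoot}
\E_\Q\big[e^{2\theta_1|Y_\tau|};\tau<\infty\big]\le C.
\end{equation}

\emph{Step 2: the tail of $\tau$.} For $0<\theta\le\theta_1$, let $F(t)=e^{-\theta t}$ and $s=(1+\sigma^2\theta^2/2)^{-1}$. Then $\widehat F=(1+O(\theta^2))F$, and Lemma \ref{lem:ito} gives $sQ\widehat F-\widehat F=O(\theta^3)$ on $\Sp\times\R_+$. Put
\[
T(s)=\sum_{k\ge0}s^k\Q(\tau>k),\qquad\text{so that}\quad \E_\Q s^\tau=1-(1-s)T(s),
\]
where $s^\infty=0$. We stop the martingale
$s^n\widehat F(X_n,Y_n)-\sum_{k<n}s^k(sQ\widehat F-\widehat F)(X_k,Y_k)$
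at time $\tau\wedge n$ and let $n\to\infty$. Using \eqref{eq:overshoot}, we get
\[
\E_\Q\big[s^\tau e^{-\theta Y_\tau}\big]-e^{-\theta y}=O(\theta^2)+O(\theta^3)T(s).
\]
Since $1-s=\sigma^2\theta^2/2+O(\theta^4)$, division by $\theta$ turns this into
\[
\big(1+O(\theta)\big)\frac{\sigma}{\sqrt2}\sqrt{1-s}\;T(s)
=\frac{1-e^{-\theta y}}{\theta}+\E_\Q\Big[s^\tau\,\frac{e^{\theta|Y_\tau|}-1}{\theta}\Big]+O(\theta).
\]
By \eqref{eq:overshoot}, the right side is at most $y+C$. For $n$ larger than a constant, we may take $s=1-1/n$, and then $T(s)\ge\frac n2\Q(\tau>n)$. This proves that $\sqrt n\,\Q(\tau>n)\le C(1+y)$ for all $n\ge1$. In particular $\tau<\infty$ a.s. The bounds in \eqref{eq:V} now follow from \eqref{eq:overshoot}, and they give the first part of \eqref{eq:tail}. The identity in \eqref{eq:V} follows from the Markov property and $\E_\Q Y_1=y$.

As $\theta\downarrow0$, the right side of the last display tends to $V(x,y)$ by dominated convergence. So $T(s)\sim\sqrt2\,\sigma^{-1}V(x,y)(1-s)^{-1/2}$ as $s\uparrow1$. Karamata's theorem \cite[XIII.5, Theorem 5]{Fel71} says that if $t_n\ge0$ is monotone and $\sum t_ns^n\sim A(1-s)^{-1/2}$ with $A>0$, then $t_n\sim A/\sqrt{\pi n}$. This gives the second part of \eqref{eq:tail}.

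\emph{Step 3: the occupation bound.} Apply \eqref{eq:dynkin} with $F''(t)=e^{-\theta_1|t-j|}$ and $F(0)=F'(0)=0$. Then $|\widehat F(\cdot,t)|\le C(1+|t|)$ uniformly in $j$, while $\E_\Q|Y_{\tau\wedge n}|\le y+2\E_\Q|Y_\tau|\le y+C$. Letting $n\to\infty$ gives \eqref{eq:green}.
\end{proof}

We extend $V$ by $0$ to $y<0$.

\section{Convergence of martingales}\label{sec:mart}

\subsection{Convergence of the derivative martingale}\label{sec:conv}

Fix $x\in\Sp$ and $b\ge0$. From here on, constants may depend on $x$ and $b$. Put $Y_u=b+S_u+\ell(X_u)-\ell(x)$, and let $\T_b$ be the set of $u\in\T$ such that $Y_{u|k}\ge0$ for all $k\le|u|$. For a measurable function $f\ge0$, define
\[
w_u=e^{-\alpha S_u}r(X_u)\one_{\{u\in\T_b\}},\qquad
\tW_n(f)=\sum_{|u|=n}w_uf(X_u,Y_u).
\]
The definition of $\Q_x$ and the branching property give the many-to-one formula: for $|u|=k\le n$,
\begin{equation}\label{eq:m21}
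\E_x\Big[\sum_{|v|=n,\,v\ge u}w_vf(X_v,Y_v)\,\Big|\,\F_k\Big]
=w_u\,\E_{\Q_{X_u,Y_u}}\big[f(X_{n-k},Y_{n-k});\tau>n-k\big].
\end{equation}
We are mainly interested in
\[
\tW_n=\tW_n(1)\qquad\text{and}\qquad
M_n=\tW_n(V)=\sum_{|u|=n}m_u,\quad\text{where } m_u=w_uV(X_u,Y_u).
\]
By \eqref{eq:m21} and \eqref{eq:V}, $M_n$ is a nonnegative martingale with $M_0>0$. Let $M_\infty$ be its a.s.\ limit. Likewise $\tW_n$ is a nonnegative supermartingale. Its mean $r(x)\Q_{x,b}(\tau>n)$ tends to $0$, so $\tW_n\to0$ a.s.

\begin{proof}[Proof of the first part of Theorem \ref{thm:D}]
The nonnegative martingale $W_n$ is a.s.\ bounded, so $\inf_{u\in\T}S_u>-\infty$ a.s. Therefore the events $\Omega_b=\{\T_b=\T\}$ increase to an event of probability one as $b\to\infty$. On $\Omega_b$ we have $W_n=\tW_n$, and $|D_n-M_n|\le C\tW_n$ by \eqref{eq:V}. Hence
\begin{equation}\label{eq:omega}
W_n=\tW_n\to0\quad\text{and}\quad D_n\to D_\infty:=M_\infty\qquad\text{a.s.\ on }\Omega_b .
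\end{equation}
Letting $b\to\infty$ finishes the proof.
\end{proof}

\subsection{Positivity of the limit}\label{sec:pos}

Let $\zeta_u=\sum_im_{ui}$ be the total contribution of the children of $u$, so that $\E_x[\zeta_u|\F_{|u|}]=m_u$.

\begin{lemma}\label{lem:series}
Under \MC{}, we have $\E_x\sum_{u\in\T_b}\psi(\zeta_u)<\infty$.
\end{lemma}

\begin{proof}
Put $U=\sum_{i=1}^N\|g_i\|^\alpha$ and $U'=\sum_{i=1}^N\|g_i\|^\alpha\log^+(1/\|g_i\|)$. Lemma \ref{lem:FK} gives $U\le CW_1$ and $U'\le CZ_1$. Let $j\ge0$ be an integer. If $u\in\T_b$ and $Y_u\in[j,j+1)$, then
\[
\zeta_u\le Ce^{-\alpha j}\big((1+j)U_u+U_u'\big),
\]
where $(U_u,U_u')$ is a copy of $(U,U')$ independent of $\F_{|u|}$. By \eqref{eq:m21} and \eqref{eq:green}, the expected number of such $u$ is at most $Ce^{\alpha j}$. Since $\psi(t)\le\min\{t,t^2\}$ for $t\ge0$, the expectation in the lemma is at most
\begin{align*}
&C\,\E\sum_{j\ge0}\Big((1+j)U\min\{1,(1+j)e^{-\alpha j}U\}+U'\min\{1,e^{-\alpha j}U'\}\Big)\\
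&\qquad\le C\,\E\big[U(1+\log^+U)^2+U'(1+\log^+U')\big]<\infty.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thm:D}]
For $0<\lambda\le1$, put $p_u=\E_x[\psi(\lambda\zeta_u)|\F_{|u|}]$. Then $\E_x[e^{-\lambda\zeta_u}|\F_{|u|}]=1-\lambda m_u+p_u\le e^{-\lambda m_u+p_u}$. By the branching property, $\exp(-\lambda M_n-\sum_{|u|<n}p_u)$ is a supermartingale. If $M_\infty=0$ a.s., Fatou's lemma and Jensen's inequality give $\exp(-\E_x\sum_up_u)\le e^{-\lambda M_0}$, that is,
\[
0<M_0\le\E_x\sum_{u\in\T_b}\lambda^{-1}\psi(\lambda\zeta_u).
\]
But $\lambda^{-1}\psi(\lambda t)$ decreases to $0$ as $\lambda\downarrow0$, so this contradicts Lemma \ref{lem:series}. Thus $\PP_x(M_\infty>0)>0$.

It remains to apply a zero-one law. Since $W_n\to0$, we have a.s.\ $\inf_{|u|=n}S_u\to\infty$ and $\sup_{|u|=n}\|G_u\|\to0$. Comparing terms for large $n$, with the help of \eqref{eq:V} and Lemma \ref{lem:FK}, we see that a.s.\ $M_\infty\le D_\infty$ and
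\[
C^{-1}\Lambda\le D_\infty\le C\Lambda,\qquad\text{where }
\Lambda=\liminf_{n\to\infty}\sum_{|u|=n}\|G_u\|^\alpha\log^+\frac1{\|G_u\|}.
\]
So $p=\PP(\Lambda=0)<1$. Let $\Lambda_i$ be the copy of $\Lambda$ built from the subtree of the $i$th child of the root. For any product $G$, Lemma \ref{lem:FK} gives $\varkappa^{-1}\|G\|\|g_i\|\le\|Gg_i\|\le\|G\|\|g_i\|$. Hence $\Lambda\ge\varkappa^{-\alpha}\|g_i\|^\alpha\Lambda_i$ a.s., and therefore $p\le\E p^N$. For a supercritical Galton-Watson process, a number $p<1$ with this property is at most the extinction probability. As $\Lambda=0$ on extinction, we conclude that $\Lambda>0$ a.s.\ on $\mathscr S$.
\end{proof}

\section{Proof of the Seneta-Heyde scaling}\label{sec:SH}

We keep the notation of Section \ref{sec:conv} and write $\E^k=\E_x[\,\cdot\,|\F_k]$. The proof rests on the following inequality.

\begin{lemma}\label{lem:comparison}
Let $(A_i,B_i)$ be countably many independent pairs with $0\le A_i\le B_i$. Suppose that the means $b_i=\E B_i$ are summable and at most $1/2$. Then $A=\sum A_i$ and $B=\sum B_i$ satisfy
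\[
\E e^{-(A-\E A)}\le e^{\sum b_i^2}\,\E e^{-(B-\E B)}.
\]
\end{lemma}

\begin{proof}
Both sides factorize, so it suffices to treat one pair $(A,B)$, with means $a\le b\le1/2$. From $e^{-A}-e^{-B}\le B-A$ and $\E e^{-A}\ge1-a$, we get
\[
\E e^{-B}\ge\E e^{-A}-(b-a)\ge\frac{1-b}{1-a}\,\E e^{-A}.
\]
Now use $1-b\ge e^{-b-b^2}$ and $1-a\le e^{-a}$.
\end{proof}

\begin{proposition}\label{prop:conc}
Let $K>0$, and let $f_n$ be measurable functions with $0\le f_n\le KV$. For every $\ee>0$,
\[
\lim_{k\to\infty}\sup_{n\ge k}\PP_x\big(|\tW_n(f_n)-\E^k\tW_n(f_n)|>\ee\big)=0.
\]
\end{proposition}

\begin{proof}
We may assume $K=1$. Since $e^{-\alpha y}(y+C)^2$ is bounded on $\R_+$, we have $m_u^2\le Cw_u$. So $\delta_k:=\sum_{|u|=k}m_u^2\le C\tW_k\to0$ a.s.

Split $A=\tW_n(f_n)$ and $B=M_n$ according to the ancestor $u$ in generation $k$. Given $\F_k$, the resulting pairs $(A_u,B_u)$ are independent, with $0\le A_u\le B_u$ and $\E^kB_u=m_u$. Also $\E^ke^{-M_n}\le\E^ke^{-M_\infty}$, because $e^{-M_n}$ is a bounded submartingale. On $\{\delta_k\le1/4\}$, Lemma \ref{lem:comparison} therefore gives
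\[
\E^k\psi(A-\E^kA)=\E^ke^{-(A-\E^kA)}-1\le e^{\delta_k+M_k}\,\E^ke^{-M_\infty}-1=:\eta_k .
\]
The variable $\eta_k$ does not depend on $n$. It tends to $0$ a.s., since $M_k\to M_\infty$ and $\E^ke^{-M_\infty}\to e^{-M_\infty}$. As $\psi(t)\ge\psi(\ee)>0$ for $|t|\ge\ee$, the probability in the statement is at most
\[
\PP_x(\delta_k>1/4)+\E_x\min\{1,|\eta_k|/\psi(\ee)\},
\]
which tends to $0$.
\end{proof}

The constant function $\sqrt n$ is not dominated by a fixed multiple of $V$. However, the excess comes from particles so close to the barrier that they are likely to be removed soon after time $n$, and \eqref{eq:tail} leaves little room for those.

\begin{lemma}\label{lem:remainder}
For every $\delta>0$ there is $K>0$ such that $R_n=\tW_n\big((\sqrt n-KV)^+\big)$ satisfies $\limsup_{n\to\infty}\E_xR_n\le c_*M_0\delta$.
\end{lemma}

\begin{proof}
Let $l=\lceil\delta n\rceil$. By \eqref{eq:tail}, there is $K=K(\delta)$ with $\sqrt n\,\Q_{x',y}(\tau>l)\le K(1+V(x',y))$ for all $n\ge1$, $x'\in\Sp$ and $y\ge0$. It follows that
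\[
\big(\sqrt n-KV(x',y)\big)^+\le K+\sqrt n\,\Q_{x',y}(\tau\le l).
\]
By \eqref{eq:m21} and the Markov property,
\[
\E_xR_n\le r(x)\big(K\,\Q_{x,b}(\tau>n)+\sqrt n\,\Q_{x,b}(n<\tau\le n+l)\big).
\]
By \eqref{eq:tail}, the right side converges to $c_*M_0(1-(1+\delta)^{-1/2})\le c_*M_0\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SH}]
For fixed $k$, \eqref{eq:m21}, \eqref{eq:tail} and dominated convergence give
\begin{equation}\label{eq:mean}
\sqrt n\,\E^k\tW_n=\sum_{|u|=k}w_u\sqrt n\,\Q_{X_u,Y_u}(\tau>n-k)\xrightarrow[n\to\infty]{}c_*M_k\quad\text{a.s.}
\end{equation}
Let $\delta>0$, take $K$ and $R_n$ from Lemma \ref{lem:remainder}, and put $A_n=\tW_n(\min\{\sqrt n,KV\})$. Then $\sqrt n\,\tW_n=A_n+R_n$, so
\begin{align*}
\sqrt n\,\tW_n-c_*M_\infty
={}&(A_n-\E^kA_n)+\big(\sqrt n\,\E^k\tW_n-c_*M_k\big)\\
&+c_*(M_k-M_\infty)+(R_n-\E^kR_n).
\end{align*}
Let $n\to\infty$ and then $k\to\infty$. The first three terms vanish in probability, by Proposition \ref{prop:conc}, by \eqref{eq:mean} and by the convergence of $M_k$. The last has $L^1$ norm at most $2\E_xR_n$. Hence
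\[
\limsup_{n\to\infty}\E_x\min\big\{1,|\sqrt n\,\tW_n-c_*M_\infty|\big\}\le2c_*M_0\delta .
\]
As $\delta$ is arbitrary, $\sqrt n\,\tW_n\to c_*M_\infty$ in probability. By \eqref{eq:omega}, this means that $\sqrt n\,W_n\to c_*D_\infty$ in probability on $\Omega_b$, and $\PP_x(\Omega_b)\to1$ as $b\to\infty$. Finally $\PP_x(\mathscr S)>0$, so the convergence also holds under $\mathbf P_x$.
\end{proof}

\begin{remark}
About the underlying walk, this section uses only \eqref{eq:tail}, the harmonicity of $V$ and its linear growth. For a real-valued branching random walk in the boundary case, these hold as soon as the variance is finite and positive, with $V(y)\sim y$ a multiple of the renewal function; see \cite[Section 2.2]{BM19}. The same argument therefore proves the theorem of \cite{AS14} as well.
\end{remark}

\appendix
\section{List of symbols}

\begin{center}
\begin{tabular}{ll}
$\psi$ & the function $e^{-t}-1+t$\\
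$r,\ \ell,\ \sigma^2$ & eigenfunction of $P_\alpha$, and the limits \eqref{eq:ell-sigma}\\
$c_*$ & the constant $(2/\pi\sigma^2)^{1/2}$\\
$h$ & corrector for the variance, see \eqref{eq:moments}\\
$Y_n,\ \tau$ & the martingale under $\Q_{x,y}$ and its exit time from $\R_+$\\
$V$ & harmonic function, see Proposition \ref{prop:exit}\\
$\T_b,\ \Omega_b$ & particles not removed by the barrier, and the event $\{\T_b=\T\}$\\
$w_u,\ m_u$ & contributions of the particle $u$ to $\tW_n$ and to $M_n$\\
$\E^k$ & conditional expectation given $\F_k$
\end{tabular}
\end{center}

\end{document}
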